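\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\im}{\mathrm i}
\newcommand{\pr}{\mathsf p}
\newcommand{\CNOT}{\mathrm{CNOT}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\per}{per}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Random circuits over finite gate sets]{On the Average-Case Hardness of Random Circuits over Finite Gate Sets}
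\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known worst-case to average-case reductions for random quantum circuits perturb gates slightly, and so they need a continuous distribution of gates. We give a reduction for gates drawn independently from a fixed finite universal set. It applies to brickwork circuits of large polynomial depth, in any dimension, and to gate sets such as Clifford$+V$ whose elements are congruent to Clifford gates modulo an odd prime. Computing an output probability exactly for a $1/n$ fraction of such circuits on $n$ qubits is $\#P$-hard under randomized polynomial time reductions. The proof treats the non-Clifford part of the circuit as noise that is small $p$-adically, and removes it by error detection. For Clifford$+T$ and other algebraic gate sets, we prove average-case hardness when the entangling gates are separated by logarithmically many random one-qubit gates.
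\end{abstract}

\maketitle

\section{Introduction}

Random circuit sampling is a leading proposal for demonstrating quantum advantage \cite{HE}. The main evidence for its classical difficulty is that the output probabilities of a typical circuit are $\#P$-hard to compute. Bouland, Fefferman, Nirkhe and Vazirani \cite{BFNV} gave the first reduction of this kind, following the treatment of the permanent in \cite{Lipton,AA}. Movassagh \cite{Mov} obtained it for the Haar measure itself, and the tolerated additive error was improved in \cite{BFLL,KMM,Krovi,BDFH}.

All of these reductions move the gates a short distance along a curve and then extrapolate. The gates must therefore come from a continuous distribution, or from a discretization that becomes finer as the circuit grows. But the circuits of \cite{Arute} use a fixed finite set of gates, as do fault-tolerant computers, and a gate in a finite set cannot be perturbed. To our knowledge, no average-case $\#P$-hardness result was known in this setting. For the discrete IQP circuits of \cite{BMS}, the reduction of \cite{DHKL} reaches only a hybrid of the worst and the average case. The recent work \cite{MK} proves anticoncentration for a finite alphabet of fermionic gates, but its hardness result needs Haar random gates. Therefore, it is natural to ask whether circuits with independent gates from a fixed finite universal set are $\#P$-hard on average.

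We show that they are, for Clifford$+V$ and for a general class of gate sets (Theorem \ref{main}). The result holds on every connected layout of bounded degree, at every sufficiently large polynomial depth, and against algorithms that succeed with probability only $1/n$. The class does not contain the $T$ gate. A second and simpler argument covers $T$, and arbitrary algebraic one-qubit gates, at the cost of a logarithmic dilution of the entangling gates (Theorem \ref{dilute}).

The proof of Theorem \ref{main} has two parts. A long random circuit contains many copies of every short word, so we may overwrite a few short words without being noticed. By interpolation, we can then insert arbitrary operators, even projectors, at a sparse set of random sites. The difficulty is that nearly all of the circuit stays outside our control. Modulo a prime $\fp$, however, this background is a Clifford circuit, which we can follow and steer. What is left over is noise in which $j$ faults have weight divisible by $\fp^j$. A $\fp$-adic sum is no larger than its largest term, so no threshold condition arises, and it is enough to detect every set of fewer than $j$ faults.

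Several ingredients come from earlier work. We use the list decoding method of Sudan \cite{Sudan}, and Reed--Muller codes as in the magic state distillation of Bravyi and Kitaev \cite{BK}. Our hard instances are Ising models in which an auxiliary spin turns two imaginary couplings into a real one, a device used for link invariants in \cite[Section 5]{HNW}. Reduction of a gate set to the Clifford group modulo a prime is used in \cite{Exact} to rule out exact syntheses. Theorem \ref{dilute} passes through small prime fields, as the reduction for counting cliques in \cite{BBB} does.

The paper is organized as follows. In Section 2, we define the gate sets and state the main theorem. In Section 3, we show how to insert operators into a random circuit. In Section 4, we choose these operators so that the circuit computes an Ising partition function to high $\fp$-adic precision. In Section 5, we deduce $\#P$-hardness and treat arbitrary gate sets.

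\section{Finite Gate Sets and Random Circuits}

\subsection{Gates that are Clifford modulo a prime}

Let $K\subset\mathbb C$ be a Galois number field containing $e^{\pi\im/8}$ and the entries of all gates under discussion. Let $\fp$ be a prime of $K$ over an odd rational prime $p$, with local ring $\cO_\fp$. Clifford gates are normalized to have entries in $\Z[e^{\pi\im/4},\frac12]\subset\cO_\fp$.

\begin{definition}
A unitary $g$ is \emph{Clifford modulo $\fp$} if
\begin{equation}\label{shadow}
g=\lambda\,\hat g\,(1+E),
\end{equation}
where $\lambda\in K^\times$, $\hat g$ is a Clifford gate, and the entries of $E$ lie in $\fp\cO_\fp$. We call $\hat g$ the \emph{shadow} of $g$.
\end{definition}

A Clifford gate that is congruent to a scalar commutes with all Pauli operators, because $p$ is odd, so it is a scalar. Hence the shadow is unique up to phase, and it is multiplicative. Since $g=(g^{-1})^\dagger$, the gate $g$ is also Clifford modulo the complex conjugate prime $\bar\fp$, with the same shadow.

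\begin{definition}
A finite set $\cG$ of two-qubit gates is \emph{admissible} if
\begin{enumerate}
\item it contains the identity and is closed under inverses;
\item up to phases, the group it generates contains all two-qubit Clifford gates and some non-Clifford one-qubit gate;
\item for some $\fp$ as above, all its elements are Clifford modulo $\fp$.
\end{enumerate}
\end{definition}

Such a set is universal. The main example is the Clifford$+V$ set \cite{BGS}, consisting of $I$, $\CNOT$, and $H,S^{\pm1},V^{\pm1}$ on either qubit. Here
$$V=\frac{1+2\im Z}{\sqrt5}=\frac{1+2\im}{\sqrt5}\;S\;\diag\Bigl(1,\frac{-4+3\im}{5}\Bigr),$$
and $(-4+3\im)/5\equiv1$ modulo $3$. We may replace $V$ by $\diag(1,e^{2\pi\im/3})$. We may also replace it by a suitable power of any algebraic one-qubit gate of infinite projective order, since such a gate has finite order modulo almost every prime. For instance, $HT$ has $\mathrm{tr}^2/\det=1-1/\sqrt2$, which is $3$ modulo $3-\sqrt2$. So $(HT)^6$ is a scalar modulo a prime over $7$.

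\subsection{Random circuits}

An \emph{architecture} is a polynomial time constructible sequence of connected graphs of bounded degree, one on $n$ vertices for each $n$, with oriented and ordered edges. A \emph{round} applies an independent uniform element of $\cG$ to each edge in turn. Brickwork circuits in any fixed dimension are examples. We write $\pr(C)=|\langle x|C|0^n\rangle|^2\in K$. The string $x$ is either $0^n$, or a uniformly random string given along with $C$; our proof covers both conventions.

\begin{thm}\label{main}
Fix an admissible gate set and an architecture. There is a constant $c$ such that the following holds for every polynomially bounded, polynomial time computable $D(n)\geq n^c$. Let $\mathsf O$ be an oracle that, for all large $n$, returns $\pr(C)$ with probability at least $1/n$ when $C$ is a random circuit of $D(n)$ rounds on $n$ qubits. Then $P^{\#P}\subseteq BPP^{\mathsf O}$.
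\end{thm}

For a Clifford$+V$ circuit with $m$ gates, $\pr(C)$ is a fraction with a known denominator of at most $5^m$. So in this case an additive error of $5^{-m}/3$ can be allowed.

\subsection{Two mixing lemmas}

We identify Pauli operators modulo phases with vectors in $\F_2^{2n}$, on which Clifford circuits act through $\Sp(2n,\F_2)$.

\begin{lemma}\label{mix}
After $O(n^{10})$ rounds, the shadow of a random circuit takes each value in $\Sp(2n,\F_2)$ with probability $(1\pm2^{-n})/|\Sp(2n,\F_2)|$.
\end{lemma}

\begin{proof}
Let $\Pi_e$ be the averaging operator of the edge $e$ on $\ell^2(\Sp(2n,\F_2))$. Suppose that one round takes a unit vector $f$ of mean zero to a vector of norm $1-\delta$. Each $\Pi_e$ then lowers the squared norm of the current vector $f'$ by at most $2\delta$. Since $I\in\cG$,
$$\|f'\|^2-\|\Pi_ef'\|^2=\tfrac12\,\E_{g,g'}\|gf'-g'f'\|^2\geq|\cG|^{-2}\max_{g\in\cG}\|gf'-f'\|^2 .$$
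So each step moves the current vector by $O(\sqrt\delta)$, and every gate on every edge moves $f$ by $O(n\sqrt\delta)$. Every group element is a product of $O(n^3)$ such gates: use $O(n^2)$ gates \cite{AG} and route them by swaps. Some group element moves $f$ by at least $1$. Hence $\delta=\Omega(n^{-8})$, and the lemma follows because the group has order $2^{O(n^2)}$.
\end{proof}

\begin{lemma}\label{expand}
Let $\Gamma\subset \mathrm U(2)$ be a group with entries in $K$ that is dense modulo phases. There are $f_1,f_2\in\Gamma\cap\SU(2)$ whose reductions generate $\SL_2(\F_q)$ for all degree one primes $\fq$ of large norm $q$. The resulting Cayley graphs form an expander family, and in particular have diameter $O(\log q)$.
\end{lemma}

\begin{proof}
The commutator subgroup of $\Gamma$ is dense in $\SU(2)$, so it contains a free group $\langle f_1,f_2\rangle$ \cite{Tits}. Let $f$ be a nontrivial reduced word of length $\ell$. After clearing denominators, $f-I$ has a nonzero integral entry of norm $e^{O(\ell)}$. So the girth modulo $\fq$ is $\Omega(\log q)$. By Dickson's classification, a proper subgroup of $\SL_2(\F_q)$ is metabelian or has order at most $120$, and so any two of its elements satisfy a relation of bounded length. Thus $f_1,f_2$ generate. Finally, Cayley graphs of $\SL_2(\F_q)$ with $q$ prime, fixed degree and girth $\Omega(\log q)$ are expanders \cite[Theorem 3]{BG}.
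\end{proof}

\section{Planting and Interpolation}

Throughout Sections 3 and 4, $\cG$ is admissible, $n$ is large, and the qubits $1$ and $2$ are joined by an edge $e_0$.

\subsection{Sites}

The one-qubit gates generated by $\cG$ are dense modulo phases, because the one-qubit Clifford group is a maximal closed subgroup of $\mathrm{PU}(2)$. Those with trivial shadow on either qubit form a subgroup of finite index, which is again dense. We apply Lemma \ref{expand} to this subgroup, with a degree one prime of norm $q\in[n^{94},2n^{94}]$. Such a prime exists by the prime ideal theorem.

For each element of $\PSL_2(\F_q)$ with nonzero upper left entry, breadth-first search finds a lift in $\SU(2)$ that is a word of length $O(\log q)$ in $f_1^{\pm1},f_2^{\pm1}$. Let $\cW$ be the set of these $q^2(q-1)/2$ lifts. For each of them and each of the two qubits, fix a word in $\cG$ that represents it up to phase. We pad these words with identities to a common length $O(\log q)$.

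Let $\mathcal L$ be the group of tensor products of two one-qubit Clifford gates. Up to phases, the set $\mathcal L\cdot\CNOT\cdot\mathcal L\cdot\CNOT\cdot\mathcal L$ contains $\mathcal L$ and $e^{\pi\im Z\otimes Z/4}$. Hence some power of it is the two-qubit Clifford group. This gives a fixed \emph{template}, with an even number of $\CNOT$ gates and $\kappa$ one-qubit \emph{slots}, whose Clifford fillings realize every two-qubit Clifford gate. Filling the first slot with a matrix $f$ and the others with $I$ gives $f\otimes I$. We write each $\CNOT$ as a fixed word in $\cG$. The template filled from $\cW$ is then a word of some fixed length $w=O(\log q)$.

A \emph{window} is a block of $w$ rounds. It is \emph{eligible} if the gates on $e_0$ spell the template with all slots filled from $\cW$, and all other gates touching the qubits $1,2$ are $I$. This has probability $q^{-O(1)}$. Put $R'=|\cW|^\kappa n^6$. For a suitable $R=n^{O(1)}$, a \emph{group} of $R$ windows contains $R'$ eligible ones except with probability $2^{-2n}$.

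Let $M\leq n^2$. We divide the circuit into $M+1$ \emph{mixers}, each as long as Lemma \ref{mix} requires, alternating with $M$ groups and followed by the remaining rounds. This determines the constant $c$ in Theorem \ref{main}.

The reduction samples $x$ and a random circuit $C_0$, and aborts if some group has fewer than $R'$ eligible windows. In each group it chooses one of the first $R'$ eligible windows uniformly. The word on $e_0$ in the $b$-th chosen window is the \emph{site} $b$. The other gates form \emph{stretches} $1,\dots,M+1$, where stretch $b$ contains the $b$-th mixer and ends at site $b$ if $b\leq M$. The other gates in a chosen window commute with the site, and we assign them to the preceding stretch.

The \emph{skeleton} of $C_0$ records which windows are eligible, and all gates outside the slots of eligible windows. It determines the shadows of the stretches, since the elements of $\cW$ have trivial shadow. A \emph{typing} gives each slot of each site a label $\mu\in\{1,\dots,30\}$. It may be any efficiently computable function of the skeleton, the sites and independent coins. For a tuple $A=(A_1,\dots,A_{30})$ of $2\times2$ matrices, let $C(A)$ be obtained from $C_0$ by putting $A_\mu$ in every slot with label $\mu$. If $A\in\cW^{30}$, then $C(A)$ is again a circuit over $\cG$.

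\begin{lemma}\label{plant}
Fix $A\in\cW^{30}$, a skeleton on which the reduction does not abort, and the coins. Then the laws of $C(A)$ and $C_0$ are within total variation distance $n^{-2}$.
\end{lemma}

\begin{proof}
Given the skeleton, the contents of the eligible windows are independent and uniform in $\Omega=\cW^\kappa$. Let $\mathbf s=(s_b)$ be the choice of sites. Then $C(A)$ has a prescribed content $\phi_b(\mathbf s)$ in the window $s_b$. The likelihood ratio is
$$\Lambda=\E_{\mathbf s}\prod_b|\Omega|\,\mathbf 1[\text{window $s_b$ contains }\phi_b(\mathbf s)].$$
Expand $\E\Lambda^2$ over two independent choices $\mathbf s,\mathbf s'$. A group contributes a factor $1$ if $s_b\neq s_b'$, and at most $|\Omega|$ otherwise. So $\E\Lambda^2\leq(1+|\Omega|/R')^M\leq1+2n^{-4}$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Recovering a polynomial}

Let $C^*(A)$ be the circuit $C(A)$ in reverse order, with each fixed gate replaced by its adjoint and each $A_\mu$ by its adjugate. Define
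\begin{equation}\label{poly}
P(A)=\langle x|C(A)|0^n\rangle\,\langle0^n|C^*(A)|x\rangle .
\end{equation}
This is a polynomial over $K$ of degree $d=2\kappa M$. It is homogeneous in each $A_\mu$, of a known degree. It equals $\pr(C(A))$ when all $A_\mu$ lie in $\SU(2)$.

\begin{prop}\label{decode}
With the oracle of Theorem \ref{main}, we can compute in polynomial time a list that contains $P$ with probability at least $1/(2n)$.
\end{prop}

\begin{proof}
We query $C(A)$ for every $A\in\cW^{30}$. By Lemma \ref{plant}, the expected fraction of correct answers is at least $3/(4n)$. So with probability at least $1/(2n)$, a fraction $\delta=1/(4n)$ or more is correct.

Dividing each $A_\mu$ by its upper left entry turns $P$ into a polynomial $\tilde P$ in $90$ variables, from which $P$ can be recovered. It turns $\cW^{30}$ into a set $\mathcal X\subset K^{90}$ of $\fq$-integral points with distinct reductions, and $|\mathcal X|\geq3^{-30}q^{90}$. The answers give values $y(z)$ for $z\in\mathcal X$, and the correct ones satisfy $y(z)=\tilde P(z)$.

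Put $\Delta=\lfloor3^{-30}\delta q/2\rfloor$. A nonzero polynomial of degree at most $\Delta$ can be scaled to be integral and nonzero modulo $\fq$. By the Schwartz--Zippel lemma, it has at most $\Delta q^{89}<\delta|\mathcal X|$ zeros in $\mathcal X$.

The polynomials $\Psi(z,y)$ of degree at most $\Delta/2$ in $z$ and $\Delta/(2d)$ in $y$ form a space of dimension $\Omega(\Delta^{91}/d)$. This exceeds $q^{90}$, as $q\geq n^{94}$. By linear algebra over $K$, we find $\Psi\neq0$ vanishing at all the points $(z,y(z))$. Then $\Psi(z,\tilde P(z))$ has degree at most $\Delta$ and at least $\delta|\mathcal X|$ zeros in $\mathcal X$, so it is zero. Thus $y-\tilde P(z)$ divides $\Psi$. Polynomials in a fixed number of variables over $K$ can be factored in polynomial time \cite{Lenstra}, and the factors give the list.
\end{proof}

\section{Error Detection Modulo a Prime}

\subsection{An encoded Ising model}

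Put $\theta=\pi/8$. For a multigraph $G=(V,E)$ with edge signs $\epsilon_e=\pm1$, and for $\alpha,\beta\in\{0,\theta\}$, define
\begin{equation}\label{ising}
L(\alpha,\beta)=\E\prod_{e=uv}e^{\im\sigma_e(\alpha\sigma_u+\beta\epsilon_e\sigma_v)}=\E\prod_{e=uv}\cos(\alpha+\beta\epsilon_e\sigma_u\sigma_v).
\end{equation}
The averages are over independent uniform spins $\sigma_v,\sigma_e\in\{\pm1\}$. Note that $L(0,0)=1$ and $L(\theta,0)=L(0,\theta)=\cos^{|E|}\theta$. These values are units at every odd prime, since $2\cos\theta$ divides $2$.

\begin{lemma}\label{sat}
From a Boolean circuit we can construct $G$ in polynomial time, so that $2^{|V|+|E|}L(\theta,\theta)$ is a positive integer from which the number of satisfying assignments can be computed efficiently.
\end{lemma}

\begin{proof}
Use variables $y_1,\dots,y_\nu\in\{0,1\}$ for the wires. Let $g(y)$ be the sum of $y_ay_b-2y_c(y_a+y_b)+3y_c$ for each gate $y_c=y_a\wedge y_b$, of $(y_a+y_c-1)^2$ for each gate $y_c=\neg y_a$, and of $1-y_a$ for the output wire. Then $g\geq0$ is integer valued, and its zeros correspond to the satisfying assignments.

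Substituting $y_v=(1-\sigma_0\sigma_v)/2$ gives $4g=J_0+\sum_{u<v}J_{uv}\sigma_u\sigma_v$ with integer coefficients. Join $u$ and $v$ by $4(\nu+1)|J_{uv}|$ edges with the sign of $J_{uv}$. Each edge contributes $2^{-(1+\epsilon_e\sigma_u\sigma_v)/4}$ to $L(\theta,\theta)$. So each product in \eqref{ising} is an integer power of $2$ between $2^{-|E|}$ and $1$, and $L(\theta,\theta)$ is a known power of $2$ times $\sum_y2^{-4(\nu+1)g(y)}$. The integer part of this sum is the number of zeros of $g$.
\end{proof}

We will work modulo $\fp^j$, where $j=2[K:\Q](|V|+|E|)$.

\begin{lemma}\label{code}
We can construct in polynomial time functions $s_i(\xi)=\pm(-1)^{\ell_i\cdot\xi}$ on $\F_2^N$, with $\ell_i\neq0$ and $1\leq i\leq r$, divided into two classes, with the following property. Put $\theta_i=\alpha$ in the first class and $\theta_i=\beta$ in the second. Then for $Y\subseteq\{1,\dots,r\}$,
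$$\E_\xi\Bigl[\prod_{i=1}^re^{\im\theta_is_i}\prod_{i\in Y}s_i\Bigr]=\begin{cases}L(\alpha,\beta)&\text{if }Y=\emptyset,\\0&\text{if }0<|Y|<j.\end{cases}$$
\end{lemma}

\begin{proof}
Let $\rho\geq1$ be least with $2^\rho\geq j$. A vector $\xi$ consists of all the spins and, for each edge $e=uv$, two polynomials $f_e,f_e'$ over $\F_2$ of degree at most $\rho$ in $3\rho+1$ variables. We impose $(-1)^{f_e(0)}=\sigma_u\sigma_e$ and $(-1)^{f'_e(0)}=\sigma_v\sigma_e$. The first class consists of the functions $-(-1)^{f_e(y)}$, and the second of the functions $-\epsilon_e(-1)^{f_e'(y)}$, for all $e$ and all $y\neq0$. There are $O(|E|j^3)$ of them.

By the theorem of Ax \cite{Ax}, the number of zeros of $f_e$ is divisible by $2^{\lceil(3\rho+1)/\rho\rceil-1}=8$. Hence $-\sum_{y\neq0}(-1)^{f_e(y)}\equiv\sigma_u\sigma_e$ modulo $16$, and similarly for $f_e'$. So $\prod_ie^{\im\theta_is_i}$ depends only on the spins, and equals the first product in \eqref{ising}. The dual of the Reed--Muller code of order $\rho$ has distance $2^{\rho+1}>j$. Therefore, given the spins, any $j-1$ of the $s_i$ are independent uniform signs.
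\end{proof}

Let $s\geq\max(r,N+1,j)$ be larger than a suitable constant, and put $n=s^4$ and $k=r+js^2\leq2s^3$. Choose uniformly random linearly independent vectors $u_0,\dots,u_N\in\F_2^n$, and let $U$ be their span. We define Pauli operators $Q_i$ and operators $O_i$ for $1\leq i\leq k$.

The first $r$ operators are \emph{rotations}, with the first class listed first. For these, $Q_i=\pm X^{\sum_{a\geq1}\ell_{i,a}u_a}$ with the sign of $s_i$, and $O_i=e^{\im\theta_iQ_i}$. For any functions $F_i$ we have
\begin{equation}\label{fourier}
\langle0^n|\prod_{i\leq r}F_i(Q_i)|0^n\rangle=\E_\xi\prod_{i\leq r}F_i(s_i(\xi)).
\end{equation}

The others are \emph{checks}, divided into $j$ consecutive \emph{runs} of length $s^2$. For these, $Q_i=X^{u_0}Z^{z_i}$ with independent uniform $z_i\in u_0^\perp$, and $O_i=(1+\eta Q_i)/2$, where $\eta=\pm1$. Every check fixes the state $\chi=(|0^n\rangle+\eta|u_0\rangle)/\sqrt2$.

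\subsection{Steering}

We now specify the typing. The $30$ labels stand for the $24$ one-qubit Clifford gates, normalized to determinant $1$, and for
\begin{equation}\label{types}
e^{\pm\im\alpha X},\qquad e^{\pm\im\beta X},\qquad(1\pm\eta X)/2 .
\end{equation}
Each site will receive either a two-qubit Clifford gate, or one of the operators \eqref{types} on qubit $1$. Let $\cA_\eta(\alpha,\beta)$ be the amplitude $\langle x|C(A)|0^n\rangle$ for this tuple $A$. Taking adjugates inverts the unitary labels and exchanges the two projectors. So for $\eta=1$, the value of \eqref{poly} is
\begin{equation}\label{values}
P(\alpha,\beta)=\cA_+(\alpha,\beta)\,\overline{\cA_-(\alpha,\beta)} .
\end{equation}

The \emph{frame} $F_b$ is the ordered product of the shadows of the stretches $1,\dots,b$ and of the Clifford gates placed between them. Here the operators \eqref{types} count as the identity. Frames can be computed efficiently \cite{AG}. In the interaction picture, an operator $O$ at site $b$ becomes $F_b^{-1}OF_b$. So we can place $O_i$ at site $b$ whenever $F_bQ_iF_b^{-1}=\pm X_1$.

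For the probabilistic analysis, we condition on all the windows and on the sites. By Lemma \ref{mix}, we may assume that the stretches are independent and that their shadows $\Phi_b\in\Sp(2n,\F_2)$ are exactly uniform. This changes probabilities by at most $(M+1)2^{-n}$.

Put $h=n-1$ and $M=200kh+8n\leq n^2$. The first $200kh$ sites are divided into \emph{segments} of $h$ sites, and the last $8n$ form the \emph{tail}. The odd-numbered segments are \emph{idle}, meaning that all their sites receive the identity. In each even-numbered segment, we attempt to place the first operator $O_i$ that has not yet been placed, if there is one.

To describe an attempt, number the sites of the segment $1,\dots,h$. Let $v_0'$ be the image of $Q_i$ under the frame of the preceding site, and let $v_h=X_1$. We take the first coordinate on $\F_2^{2n}$ to be the $X$-coordinate of qubit $1$. A \emph{path} is a sequence $(v_b,v_b')_{1\leq b<h}$ of vectors with first coordinate $1$, such that $v_b$ and $v_b'$ agree outside the qubits $1,2$. It is \emph{valid} if
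\begin{equation}\label{valid}
v_b=\Phi_bv_{b-1}'\qquad(1\leq b\leq h).
\end{equation}
These are affine equations over $\F_2$. If they have no solution, the segment is left idle. Otherwise the segment is \emph{active}, and we choose a valid path uniformly. At each site $b<h$ we place a Clifford gate $o_b$, depending only on $(v_b,v_b')$, that takes $v_b$ to $v_b'$. Such a gate exists since both vectors are nonzero on the qubits $1,2$. At site $h$ we place $O_i$.

\begin{lemma}\label{steer}
Given the past, an attempt succeeds with probability at least $1/30$. Hence all $k$ operators are placed with probability $1-e^{-\Omega(k)}$.
\end{lemma}

\begin{proof}
Let $B_b$ be the affine space of those $v_b'$ that can be reached using the first $b$ equations. It is obtained by intersecting $\Phi_bB_{b-1}$ with the hyperplane where the first coordinate is $1$, and adding the $3$-dimensional space $B$ of vectors on the qubits $1,2$ with first coordinate $0$. With probability at least $1/2$, $B_1$ is nonempty, and then it has dimension $3$.

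Suppose that $B_{b-1}$ has dimension $d$. Then $B_b$ has dimension $d+2$, unless the first coordinate vanishes on the direction space of $\Phi_bB_{b-1}$, or this space meets $B\setminus\{0\}$. These events have probability at most $2^{-d}$ and $7\cdot2^{d-2n}$. Summing over $d=3,5,\dots,2n-5$ gives at most $\frac16+\frac7{24}=\frac{11}{24}$. If none of them occurs, $B_{h-1}$ has dimension $2n-3$, and it contains $\Phi_h^{-1}v_h$ with probability at least $1/8$. Finally, $\frac12\cdot\frac{13}{24}\cdot\frac18>\frac1{30}$. There are $100k$ attempts, so the last claim is a Chernoff bound.
\end{proof}

The tail is used to make an overlap nonzero. Put $\psi=F_{M+1}^{-1}|x\rangle$.

\begin{lemma}\label{tail}
With probability $1-e^{-\Omega(n)}$, we can efficiently place gates $I$ or $e^{\pi\im X_1/4}$ in the tail so that $|\langle\psi|\chi\rangle|^2=2^{-n}$ for both signs $\eta$.
\end{lemma}

\begin{proof}
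It suffices to make the Lagrangian subspaces of the two stabilizer states transverse, and the subspace $\Lambda$ of $\chi$ does not depend on $\eta$. Let $F'_b$ be the frames and $\Lambda'$ the subspace of $\psi$ when the tail is idle. The vectors $t_b=F_b'^{-1}X_1$ for $b$ in the tail are independent, uniform among nonzero vectors, and independent of $\Lambda'$. If we go through the tail in order, placing $e^{\pi\im X_1/4}$ at site $b$ amounts to applying the transvection along $t_b$ to the current $\Lambda$.

We place this gate exactly when $t_b$ is not orthogonal to $\Lambda\cap\Lambda'$. In that case $t_b\notin\Lambda+\Lambda'$, so the new intersection is $\Lambda\cap\Lambda'\cap t_b^\perp$, whose dimension is lower by one. While the intersection is nonzero, this happens with probability at least $1/2$ at each of the $8n$ sites.
\end{proof}

\subsection{Faults}

Write each gate in the stretches in the form \eqref{shadow}, and expand $E$ in two-qubit Pauli operators. The coefficients lie in $\fp\cO_\fp$. A \emph{configuration} $\omega$ is a choice of $|\omega|<j$ gates in the stretches, together with a Pauli operator, called a \emph{fault}, at each of them. There are $2^{O(s\log s)}$ configurations. We view faults in the interaction picture, and write $X(\omega)\in\F_2^n$ for the $X$-part of their product.

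A \emph{cluster} of $\omega$ consists of the faults in a maximal sequence $b,\dots,b'$ of consecutive stretches that all contain faults. It \emph{touches} the sites $b-1,\dots,b'$. Distinct clusters touch disjoint sets of sites. Since $h\geq j$, a cluster touches at most one active segment.

A cluster with $b=1$ is \emph{initial}, and we call it \emph{harmless} if the product of its faults has $X$-part zero. Any other cluster is \emph{harmless} if this product is a scalar, or if it is a scalar multiple of $Q_i$ and the cluster touches the segment of $O_i$.

\begin{lemma}\label{generic}
With probability $1-2^{-\Omega(s^2)}$, the following hold for all configurations $\omega$.
\begin{enumerate}
\item If $\omega$ lies in the first $200kh$ stretches and $X(\omega)\in U$, then all its clusters are harmless.
\item If $\omega$ precedes the first check of a run and $u\in X(\omega)+U$ is not $0$ or $u_0$, then $z_i\cdot u$ is not constant on that run.
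\end{enumerate}
\end{lemma}

\begin{proof}
For (2), condition on everything up to the first check of the run. The remaining $s^2-1$ vectors $z_i$ of the run have not been used yet. So for fixed $\omega$ and $u$, the failure probability is at most $2^{2-s^2}$. A union bound over the runs, $\omega$ and $u$ proves (2).

An initial cluster lies in the first segment, which is idle and independent of $U$. Hence its $X$-part is a nonzero element of $U$ with probability at most $2^{N+1-n}$. Harmless clusters have $X$-part in $U$. So for (1), it remains to bound the probability that $X(\omega)\in U$ while some non-initial cluster $\gamma$ is not harmless.

Fix the $Q_i$ and the set of active segments. We compare our process with a \emph{planted} one. In an active segment, the planted process first chooses a uniform path, and then chooses the $\Phi_b$ uniformly subject to \eqref{valid}. Elsewhere the $\Phi_b$ are uniform. In both processes, each stretch has its usual conditional law given $\Phi_b$.

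Let $\mathcal N$ be the number of paths. If the $2nh$ equations \eqref{valid} are solvable, they have at least $\mathcal N4^{-nh}$ solutions. So in one segment, our process gives a valid pair of matrices and path at most $4^{nh}/\mathcal N$ times the uniform probability of the matrices. In the planted process, this factor is exactly $(4^n-1)^h/\mathcal N$. The ratio is at most $2$. Thus, on the event that this set of segments is active, our law is at most $2^k$ times the planted law.

In the planted process, the pairs $(F_b,o_b)$, viewed in $\Sp(2n,\F_2)$, are independent for different sites. Here $o_b=1$ if no steering gate is placed. Indeed, $F_b$ is uniform in an idle segment. In the segment of $O_i$, it is uniform subject to $F_bQ_i=v_b$. The product $P_\gamma$ of the faults of a cluster is determined by its own stretches and the pairs at the sites that it touches. So these products are independent for different clusters.

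Let $Q=Q_i$ if $\gamma$ touches the segment of $O_i$, and let $Q$ be the zero vector if it touches no active segment. Multiply the frames at the sites touched by $\gamma$ on the right by a symplectic matrix $g$ that fixes $Q$. This preserves their law and the matrices $\Phi_b$ inside $\gamma$, and it replaces $P_\gamma$ by $g^{-1}P_\gamma$. By Witt's theorem, each orbit of such matrices outside $\{0,Q\}$ has at least $4^{n-1}$ elements. Given the other clusters, the condition $X(\omega)\in U$ allows $2^{n+N+1}$ values of $P_\gamma$. So the planted probability is at most $2^{N+3-n}$.

The total failure probability in (1) is at most $2^{101k+O(s\log s)+N-n}$, which is $2^{-\Omega(n)}$.
\end{proof}

\subsection{A cross ratio}

The background multiplies the amplitudes by unknown factors. We cancel them by comparing four values of $(\alpha,\beta)$.

\begin{prop}\label{cross}
Suppose that all the $O_i$ are placed and that the conclusions of Lemmas \ref{tail} and \ref{generic} hold. Then $P(\theta,0)P(0,\theta)\neq0$, and
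$$\frac{P(\theta,\theta)P(0,0)}{P(\theta,0)P(0,\theta)}\equiv\frac{L(\theta,\theta)^2}{\cos^{4|E|}\theta}\pmod{\fp^j\cO_\fp}.$$
\end{prop}

\begin{proof}
Fix $\eta$. Let $\cA$ be $\cA_\eta$ divided by the scalars $\lambda$ and the overall phase, none of which depends on $\alpha$ or $\beta$. All the operators that remain are $\fp$-integral. Therefore
$$\cA(\alpha,\beta)\equiv\sum_\omega t_\omega\pmod{\fp^j},\qquad t_\omega\in\fp^{|\omega|}\cO_\fp .$$
Here $t_\omega$ is the product of the coefficients of the faults, times the matrix element between $\psi$ and $|0^n\rangle$ of the time-ordered product of the $O_i$ and the faults.

We first compute $t_\omega$. There are $j$ runs, so some run has no fault between its first and last checks. Take the first such run, and let $\omega'$ consist of the faults before it. The state entering the run is supported on $X(\omega')+U$. On a basis vector $|u\rangle$, the run acts as $\prod_i\frac12(1+\eta(-1)^{z_i\cdot u}X^{u_0})$. By Lemma \ref{generic}(2), this kills $|u\rangle$ unless $u\in\{0,u_0\}$. So the run acts on this state as $|\chi\rangle\langle\chi|$, and the matrix element splits into a factor before the run and a factor after it.

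By Lemma \ref{generic}(1), the factor before the run is zero unless all clusters of $\omega'$ are harmless. Suppose that they are. An initial cluster acts on $|0^n\rangle$ as a phase. Moving a fault past $O_i$ can only change the sign of $Q_i$ in $O_i$. So the other clusters contribute phases, and they replace fewer than $j$ of the $O_i$ by other linear combinations of $1$ and $Q_i$. The modified checks act on $\langle\chi|$ as scalars. A modified rotation has the form $O_i(c_i+d_iQ_i)$, where $c_i,d_i$ depend only on $\theta_i$ and on the clusters touching its segment. The rotations never produce $|u_0\rangle$ from $|0^n\rangle$. Hence, by \eqref{fourier} and Lemma \ref{code},
$$\langle\chi|\prod_{i\leq r}O_i(c_i+d_iQ_i)|0^n\rangle=\frac{L(\alpha,\beta)}{\sqrt2}\prod_{i\leq r}c_i,$$
where $(c_i,d_i)=(1,0)$ for an unmodified rotation.

Now consider the idle segment that follows the last rotation of the first class. Let $b$ be one of its sites such that stretch $b$ has no fault, and split $\omega$ there into $\omega^-$ and $\omega^+$. The computation above gives
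\begin{equation}\label{split}
t_\omega=L(\alpha,\beta)\,w_b^-(\omega^-;\alpha)\,w_b^+(\omega^+;\beta),
\end{equation}
where $w_b^\pm$ depend only on the arguments shown and lie in $\fp^{|\omega^\pm|}\cO_\fp$. Explicitly, each contains the fault coefficients, phases and numbers $c_i$ from its own side. It is zero if that side has a cluster before the run that is not harmless. The choice of the run, the scalars from the checks, the factor $1/\sqrt2$ and the factor after the run all go into $w_b^+$.

Expand $\cA(\theta,\theta)\cA(0,0)$ and $\cA(\theta,0)\cA(0,\theta)$ over pairs $(\omega,\tilde\omega)$. Modulo $\fp^j$, only pairs with $|\omega|+|\tilde\omega|<j$ contribute. Since $h\geq j$, there is a first $b$ as above whose stretch has no fault in either configuration. Exchanging $\omega^+$ and $\tilde\omega^+$ is an involution on these pairs that preserves $b$. By \eqref{split}, it matches the terms of the two expansions, apart from the factors $L$. Thus
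$$\cA(\theta,\theta)\cA(0,0)L(\theta,0)L(0,\theta)\equiv\cA(\theta,0)\cA(0,\theta)L(\theta,\theta)\pmod{\fp^j}.$$

The empty configuration gives $\cA(\alpha,\beta)\equiv L(\alpha,\beta)\langle\psi|\chi\rangle/\sqrt2$ modulo $\fp$. The overlap lies in $\Z[e^{\pi\im/4},\frac12]$ and has absolute square $2^{-n}$, so it is a unit. Hence $\cA(\theta,0)$ and $\cA(0,\theta)$ are units. The cross ratio of $\cA_\eta$ is therefore congruent modulo $\fp^j$ to the real number $L(\theta,\theta)/\cos^{2|E|}\theta$.

The gates have the same shadows modulo $\bar\fp$, so the same congruence holds modulo $\bar\fp^j$. Use the first congruence for $\eta=1$ and the complex conjugate of the second for $\eta=-1$. Their product is the claim, by \eqref{values}.
\end{proof}

\section{\#P-hardness on Average}

\subsection{Admissible gate sets}

The next lemma is a randomized form of a result of Cai and Hemachandra \cite{CH}. Its proof follows \cite{LFKN,CPS}.

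\begin{lemma}\label{list}
Suppose that a randomized polynomial time algorithm with oracle $\mathsf O$, on every Boolean circuit, outputs a list that contains the number of satisfying assignments with inverse polynomial probability. Then $P^{\#P}\subseteq BPP^{\mathsf O}$.
\end{lemma}

\begin{proof}
By repetition, the failure probability can be made exponentially small. The permanents of polynomially many nonnegative integer matrices can be packed into the digits of one value of a $\#P$ function. So we can compute a polynomially long list containing any such tuple of permanents.

Let $A$ be an $a\times a$ matrix over a prime field that is exponentially large in $a$. Let $A(t)$ be a matrix of polynomials of degree less than $a$ whose values at $1,\dots,a$ are the minors of $A$ along the first row. The polynomial $f(t)=\per A(t)$ is determined by $a^2$ values, so we get a list of candidates for it. A random $t_0$ separates these candidates with overwhelming probability. One recursive call computes $\per A(t_0)$ and identifies $f$. Then $\per A=\sum_iA_{1i}f(i)$. This computes the permanent, which is $\#P$-hard.
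\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given a Boolean circuit, construct $G$ by Lemma \ref{sat}, and apply Proposition \ref{decode} with the typing of Section 4. If the steering fails, any typing may be used. The list contains $P$ with probability at least $1/(2n)$. The hypotheses of Proposition \ref{cross} fail with probability $2^{-\Omega(s^2)}=o(1/n)$. So with probability at least $1/(3n)$, the cross ratio of some member of the list gives the integer $4^{|V|+|E|}L(\theta,\theta)^2$ modulo $\fp^j$.

This integer is at most $4^{|V|+|E|}$. By the choice of $j$, its residue modulo $\fp^j$ determines it modulo $p^{2(|V|+|E|)}$, and we can recover it one base $p$ digit at a time. By Lemma \ref{sat}, we obtain a list that contains the number of satisfying assignments. Lemma \ref{list} completes the proof.
\end{proof}

\subsection{Arbitrary gate sets}

A \emph{layout} of size $M$ is a circuit of controlled-$Z$ gates and empty one-qubit slots, with at most $M$ qubits, gates and slots in all. Computing $\pr(C)$ for layouts filled with the gates $I,H,T$ is $\#P$-hard in the worst case, since these circuits implement the Toffoli gate exactly.

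\begin{thm}\label{dilute}
Let $\cG_1$ be a finite set of one-qubit gates with algebraic entries that contains $I$, is closed under inverses, and generates a dense subgroup of $\mathrm{PU}(2)$. There is a constant $c$ with the following property. Take a layout of size $M$ and a length $\ell$ with $c\log M\leq\ell\leq M^{O(1)}$. Suppose that an oracle returns $\pr(C)$ with probability at least $7/8$ when the slots are filled with independent uniform words of length $\ell$ in $\cG_1$. Then $\pr(C)$ can be computed in randomized polynomial time for every filling of that layout by $I,H,T$.
\end{thm}

\begin{proof}
We may assume that $M$ is large. Let $q\in[M^2,M^3]$ be a prime that splits completely in $K$, and let $\fq$ lie over it. By Lemma \ref{expand}, the image $\Gamma_\fq$ of $\langle\cG_1\rangle$ in $\PGL_2(\F_q)$ contains $\PSL_2(\F_q)$, with index at most $2$. Since $f_1,f_2$ are fixed words, the Cayley graphs of the $\Gamma_\fq$ with respect to $\cG_1$ are expanders. The walk is lazy, so for large $c$ a random word of length $\ell$ takes each value with probability $(1\pm M^{-2})/|\Gamma_\fq|$. By dynamic programming, we can sample such a word conditioned on its value.

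Let $A_i$ be the reductions of the gates in the given filling. Their determinants are squares, because $e^{\pi\im/8}\in K$. Put
$$A_i(t)=A_i\begin{pmatrix}1&ta_i\\0&1\end{pmatrix}\begin{pmatrix}1&0\\tb_i&1\end{pmatrix}\begin{pmatrix}1&tc_i\\0&1\end{pmatrix}\begin{pmatrix}1&0\\0&1+td_i\end{pmatrix}.$$
The parameters are independent and uniform in $\F_q$, except that $d_i=0$ if $\Gamma_\fq=\PSL_2(\F_q)$. For each $t\neq0$, the $A_i(t)$ are independent and within $O(1/q)$ of uniform on $\Gamma_\fq$. If they are all invertible, we sample words with these values and query the oracle. The query is within distance $O(1/M)$ of a random circuit.

Define $P$ by \eqref{poly}, now with one matrix for each slot. The function $P(A)/\prod_i\det A_i$ is invariant under scaling each $A_i$, and it equals $\pr$ on unitary fillings. So a correct answer gives the value at $t$ of $P(A(t))$, which is a polynomial over $\F_q$ of degree at most $8M$.

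The expected fraction of $t\neq0$ with a wrong or missing value is at most $1/7$. With probability at least $2/3$, this fraction is at most $3/7$. The Berlekamp--Welch algorithm then recovers the polynomial, and $t=0$ gives the desired probability modulo $\fq$. We amplify by taking majorities.

Finally, for the given filling, $2^M\pr(C)=a+b\sqrt2$ with integers $|a|,|b|\leq2^M$, because its Galois conjugate is also $2^M$ times a probability. We recover $a$ and $b$ by using all the primes $\fq$ over $M$ different primes $q$.
\end{proof}

Two limitations remain. The $T$ gate is not Clifford modulo any odd prime, so we do not know whether the logarithmic dilution in Theorem \ref{dilute} can be removed for Clifford$+T$. Also, our reductions need exact values or exponentially precise ones. As in the Haar random case, they do not reach the additive error $2^{-n}/\mathrm{poly}(n)$ that would imply hardness of approximate sampling. It would also be interesting to lower the exponent in Theorem \ref{main}, which is very large in our proof.

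\end{document}
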